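\documentclass[aps,prl,amsmath,amssymb]{revtex4}
\begin{document}

\title{Six Raman-coupled states are necessary and sufficient for an exactly degenerate Rashba ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Rashba spin-orbit coupling (SOC) has two signatures, a Dirac point and a ring of degenerate ground states around it. Huang et al. created the Dirac point in $^{40}$K with three Raman beams \cite{Huang}. The ring has been harder to obtain, because the existing Raman schemes break it into isolated minima at any finite laser intensity. Here, we show theoretically that the same three beam directions produce an exactly degenerate ring if each direction is assigned two internal states. The couplings are given in closed form and are only a few recoil energies. The ring encloses a Dirac point, and it remains exact when that point is gapped. We also prove that six states are the minimum: every planar scheme with five states or fewer has finitely many ground-state momenta. An exact Rashba ring therefore requires neither infinite intensity nor an optical lattice.}

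A ring of minima makes the density of states diverge at the bottom of the band, which underlies predictions of unconventional condensates and fermionized Bose gases \cite{Stanescu,SKG}. Since the work of reference \cite{Huang}, experiments have gapped the Dirac point \cite{Meng}, measured the topology around it \cite{Valdes}, and realized two-dimensional (2D) and three-dimensional SOC in Raman lattices \cite{Wu,Wang}. For the ring in free space, the closest earlier work is that of Campbell, Juzeli\=unas and Spielman \cite{CJS}, who coupled $N$ states cyclically with strength $\Omega$. The energy along their ring is corrugated by an amount that scales as $\Omega^{2-N}$. Reducing it to $10^{-3}$ recoil energies takes $\Omega$ above $100$ recoil energies for three states, and about $10$ for four. The rf-assisted and bilayer versions \cite{CS,Su} also reach the ring only at strong coupling, and pulsed magnetic gradients \cite{Anderson,Xu} only at high frequency. Here we remove the corrugation altogether and determine how many states this takes.

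We measure momenta and energies in the recoil units $k_r$ and $E_r=k_r^2/2m$. In a static Raman scheme each internal state $|a\rangle$ carries a definite momentum ${\bf k}_a$, which we take to lie in the $x-y$ plane. The rotating wave Hamiltonian is
\begin{equation}
H({\bf p})=\sum_{a=1}^N|{\bf p}-{\bf k}_a|^2|a\rangle\langle a|+M, \label{H}
\end{equation}
where the constant Hermitian matrix $M$ contains the detunings $M_{aa}=\delta_a$ and the couplings $M_{ab}=-\Omega_{ab}/2$. Reference \cite{Huang} has $N=3$. By an {\it exact ring} we mean a closed curve in the ${\bf p}$ plane along which the lowest band equals its global minimum.

Consider six states $|j\sigma\rangle$, with $j=1,2,3$ and $\sigma=\uparrow,\downarrow$, where both members of pair $j$ carry the momentum ${\bf k}_j$. Write $z=p_x+ip_y$, $z_j=k_{jx}+ik_{jy}$, $Z={\rm diag}(z_j)$ and $X=z-Z$. For a Hermitian $3\times3$ matrix $S$, define
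\begin{equation}
D=\begin{pmatrix}S&X^\dagger\\X&-S\end{pmatrix},\qquad
H=D^2=\begin{pmatrix}X^\dagger X+S^2&[S,Z]^\dagger\\ [S,Z]&X^\dagger X+S^2\end{pmatrix}. \label{square}
\end{equation}
The momentum cancels from the off-diagonal blocks, so $D^2$ has precisely the form of equation (\ref{H}). Since $H\geq0$, any curve on which the real function $\det D$ vanishes consists of ground states. We choose
\begin{equation}
S=s\,{\bf n}\cdot{\bf L}+h\,{\bf n}{\bf n}^T,\qquad (L_k)_{ij}=-i\epsilon_{kij}, \label{S}
\end{equation}
where ${\bf n}$ is a real unit vector, $s>0$ sets the coupling strength, and the real parameter $h$ acts as a Zeeman field.

Squaring is a familiar way to create a degeneracy. Sedrakyan, Glazman and Kamenev obtained exact moats in tight-binding models of the form $t_1T+t_2T^2$ \cite{SGK}. A related factorization \cite{Witten} gives flat Landau levels of dark-state atoms in the adiabatic limit \cite{Sommer,Burba}. The matrix $D$ and the expression for its square are known from the spectral localizer \cite{Loring,Cerjan}. The route of reference \cite{SGK} is closed to us, because adding a constant to $D$ generates momentum-dependent couplings, which equation (\ref{H}) does not allow. The point of equation (\ref{S}) is that the mass term $S$ alone makes $\det D$ change sign.

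The simplest case has three beams at $120^\circ$, $z_j=e^{2\pi ij/3}$, and ${\bf n}=(1,1,1)/\sqrt3$. At $h=0$ the nonzero entries of $M$ are
\begin{equation}
M_{j\sigma,j\sigma}=\frac{2s^2}{3},\qquad M_{i\sigma,j\sigma}=-\frac{s^2}{3},\qquad M_{i\downarrow,j\uparrow}=\overline{M_{j\uparrow,i\downarrow}}=-s\,z_k, \label{M}
\end{equation}
where $i,j,k$ are distinct. These are two copies of the three-state Hamiltonian of reference \cite{Huang}, joined by six cross couplings. Using the lemmas in Supplementary Material, we obtain the following result.

\vspace{0.1in}
{\it Theorem.}

{\it (A) In the $120^\circ$ geometry, let $s\geq2$ and $|h|<1/s$. The ground-state momenta of the Hamiltonian (\ref{square}) form exactly one analytic closed curve, given in polar coordinates $z=re^{i\theta}$ by $f=0$, where}
\begin{equation}
f=r^6+(2s^2+h^2)r^4+(s^4-s^2+2h^2s^2)r^2-(s^2-1)(1-h^2s^2)-2r^3\cos3\theta. \label{ring}
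\end{equation}
{\it At $h=0$ the two lowest bands touch at an isotropic Dirac point at ${\bf p}=0$, and the Berry phase of the ring is $\pi$. For $h\neq0$ that point is gapped, and the Berry phase takes every value in $(0,2\pi)$ as $h$ is varied.}

{\it (B) For any three non-collinear ${\bf k}_j$, any ${\bf n}$ with $n_1n_2n_3\neq0$, and $h=0$, an exact ring exists whenever $s$ exceeds the threshold (\ref{threshold}). For sufficiently large $s$ it is the whole set of minima, has Berry phase $\pi$, and encloses one Dirac point of the two lowest bands.}

{\it (C) The Hamiltonian (\ref{H}) has finitely many ground-state momenta if $N\leq5$, or if the ${\bf k}_a$ are pairwise distinct. For every $N$, any circle contains only finitely many ground-state momenta.}
\vspace{0.1in}

As a demonstration, take $s=2$ and $h=0$. The couplings in equation (\ref{M}) are $|\Omega|=8E_r/3$ and $4E_r$, to be compared with $3.6$--$6.5E_r$ in reference \cite{Huang}. The ring is
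\begin{equation}
r^6+8r^4+12r^2-3=2r^3\cos3\theta .
\end{equation}
Inserting $r=0.45$ and $r=0.49$ shows that it lies between these two radii. The Dirac point is $(3-2\sqrt2)E_r\approx0.17E_r$ above it. The shape is slightly triangular, but the energy along the ring is constant. The band rises quadratically across the ring, so the 2D density of states diverges as $E^{-1/2}$ all the way to $E=0$.

Other beam geometries work as well. Let $\mathcal A$ be the area of the triangle formed by the ${\bf k}_j$, and let ${\bf p}_*=\sum_jn_j^2{\bf k}_j$. An exact ring surrounds ${\bf p}_*$ whenever
\begin{equation}
s>s_*=\frac{|{\bf p}_*-{\bf k}_1|\,|{\bf p}_*-{\bf k}_2|\,|{\bf p}_*-{\bf k}_3|}{4|n_1n_2n_3|\mathcal A}. \label{threshold}
\end{equation}
The geometry of reference \cite{Huang} has two counter-propagating beams and a third perpendicular to them. With equal $n_j$ it gives $s_*=5\sqrt3/9\approx0.96$.

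Part (C) explains why the earlier static schemes could only approach the ring. A curve of minima forces a repeated factor in the secular determinant, and this requires two states with the same momentum. No choice of couplings or detunings can therefore flatten the ring when the states occupy distinct vertices of a polygon, however many vertices there are. Part (C) also shows that the distortion in equation (\ref{ring}) cannot be removed completely. This sharpens the observation of reference \cite{CJS} that the ideal Rashba Hamiltonian is a limit of infinite intensity: a finite scheme can have the degeneracy of the Rashba ring, but not its circular shape.

In summary, six states and three beam directions give a Dirac point inside an exact ring, and no smaller planar scheme has such a ring. If the symmetry $E(-{\bf p})=E({\bf p})$ is wanted for pairing, the same construction provides it with eight states (Supplementary Material). All results here are analytic and concern the rotating wave model (\ref{H}), as does the theory in reference \cite{Huang}. The couplings must be tuned to equation (\ref{square}). Off-resonant transitions and spontaneous emission are not included and would have to be assessed for a given apparatus.

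\vspace{0.1in}
\textbf{Method:}

\textbf{Choice of hyperfine states.} Far-detuned Raman transitions in alkali atoms obey $|\Delta m_F|\leq1$ \cite{CS}, and the scheme can be arranged to respect this rule. Within each pair $j$, the kinetic energy and the diagonal block of $M$ are multiples of the identity, so the basis of that pair can be rotated freely. Use the singular value decomposition of the block between pairs 1 and 2 to find bases $\{1a,1b\}$ and $\{2a,2b\}$ in which this block is diagonal. In the $F=9/2$ and $7/2$ manifolds of $^{40}$K, assign $1a,2a$ to the two states with $m_F=3/2$, pair 3 to those with $m_F=1/2$, and $1b,2b$ to those with $m_F=-1/2$. There remain two links with $\Delta m_F=0$ and eight with $|\Delta m_F|=1$. For $s=2$ and $h=0$ the blocks in equation (\ref{M}) have norm $s^2/3+s=10/3$, so no link needs more than $|\Omega|=20E_r/3$.

\textbf{Phases and imperfections.} Provided the transitions are spectrally resolved, each link can be driven by its own pair of frequency components, one in each of two beams. The relative phases of the components within a beam must be controlled. The common optical phase of beam $j$ is absorbed into both states $|j\sigma\rangle$, just as it is absorbed in reference \cite{Huang}.

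An error $\delta M$ moves each band by at most $\|\delta M\|$. A common intensity error, $\delta M=\varepsilon M$, is much less harmful. On the ring of part (A) we have $\langle H\rangle=0$, $|{\bf k}_j|=1$ and $\langle{\bf k}\rangle={\bf p}$ (Lemma 1). The first-order shift is therefore $\varepsilon\langle M\rangle=\varepsilon(r^2-1)$. For $s=2$ and $h=0$ it varies around the ring by less than $0.04|\varepsilon|E_r$.

\section*{SUPPLEMENTARY MATERIAL}

\section*{The secular determinant and the exact ring}

We begin with two lemmas. The first holds for every scheme.

\vspace{0.1in}
{\it Lemma 1.} If the lowest band of equation (\ref{H}) attains its minimum at ${\bf p}_0$, with normalized eigenvector $u$, then ${\bf p}_0=\sum_a|u_a|^2{\bf k}_a$. In particular, ${\bf p}_0$ lies in the convex hull of the ${\bf k}_a$.

{\it Proof.} The function $\langle u|H({\bf p})|u\rangle$ is never below the minimum energy and equals it at ${\bf p}_0$. Its gradient $2({\bf p}-\sum_a|u_a|^2{\bf k}_a)$ therefore vanishes there. $\square$

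\vspace{0.1in}
Equation (\ref{square}) follows from $X^\dagger X=XX^\dagger={\rm diag}(|{\bf p}-{\bf k}_j|^2)$ and $XS-SX=[S,Z]$. Put $x_j=z-z_j$ and $f=-\det D$, so that $\det H=f^2$. For $I\subset\{1,2,3\}$, let $x_I=\prod_{j\in I}x_j$, and denote the complement of $I$ by $I^c$.

\vspace{0.1in}
{\it Lemma 2.} For every Hermitian $S$,
\begin{equation}
f=\sum_{|I|=|J|}|\det S_{IJ}|^2\;\bar x_{I^c}\,x_{J^c}, \label{minors}
\end{equation}
where $S_{IJ}$ is the submatrix with rows $I$ and columns $J$, and the empty determinant is 1. If $f({\bf p}_*)<0$ at some point ${\bf p}_*$, an exact ring surrounds that point.

{\it Proof.} Exchanging the two block rows of $D$ changes the sign of the determinant. When $X$ is invertible, taking a Schur complement then gives
\[
f=|\det X|^2\det\left[1+(X^\dagger)^{-1}SX^{-1}S\right].
\]
The Cauchy--Binet formula expands the last factor as $\sum_{|I|=|J|}\det S_{IJ}\det S_{JI}/(\bar x_Ix_J)$. Since $\det S_{JI}=\overline{\det S_{IJ}}$, equation (\ref{minors}) follows. It holds for all $z$ by continuity.

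At large momentum $f\sim|z|^6$. The zero set of $f$ is thus a compact real algebraic set, which consists of finitely many points and arcs. If $f({\bf p}_*)<0$, this set separates ${\bf p}_*$ from infinity and so contains a closed curve around ${\bf p}_*$. On that curve $H=D^2\geq0$ has the eigenvalue zero. $\square$

\section*{The Dirac point and the Berry phase in the $120^\circ$ geometry}

This section proves part (A). Define the vectors $e_m$, with $m$ taken modulo 3, by $(e_m)_j=z_j^m/\sqrt3$. They satisfy
\begin{equation}
Ze_m=e_{m+1},\qquad \bar e_m=e_{-m},\qquad Se_m=s_me_m,\qquad (s_0,s_1,s_{-1})=(h,s,-s).
\end{equation}
Throughout this section $s\geq2$ and $|h|<1/s$.

\vspace{0.1in}
{\it Lemma 3.} The function $f$ is given by equation (\ref{ring}). It has exactly one zero $r(\theta)$ on each ray from the origin, and $r(\theta)$ is analytic. On this curve the ground state is non-degenerate, and the band has positive curvature across the curve.

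{\it Proof.} The adjugate of $S$ is ${\rm adj}\,S=-s^2{\bf nn}^T-hs\,{\bf n}\cdot{\bf L}$, and $\det S=-hs^2$. For $i\neq j$,
\[
|S_{jj}|^2=\frac{h^2}{9},\quad |S_{ij}|^2=\frac{h^2}{9}+\frac{s^2}{3},\quad
|({\rm adj}\,S)_{jj}|^2=\frac{s^4}{9},\quad |({\rm adj}\,S)_{ij}|^2=\frac{s^4}{9}+\frac{h^2s^2}{3}.
\]
Let $y_j=x_{\{j\}^c}=z^2+zz_j+z_j^2$. Then $x_1x_2x_3=z^3-1$, and
\[
\sum_jy_j=3z^2,\quad \sum_j|y_j|^2=3(r^4+r^2+1),\quad \sum_jx_j=3z,\quad \sum_j|x_j|^2=3(r^2+1).
\]
Equation (\ref{minors}) becomes
\[
f=|z^3-1|^2+h^2r^4+s^2(2r^4-r^2-1)+s^4r^2+h^2s^2(2r^2-1)+h^2s^4,
\]
which is equation (\ref{ring}). We have $f(0)<0$ and
\begin{equation}
\partial_rf\geq r(32r^2-6r+24)\geq23r. \label{mono}
\end{equation}
Each ray therefore contains one zero. It is simple, and it is analytic in $\theta$ and $h$ by the implicit function theorem. At a simple zero of $\det D$, a single eigenvalue $\mu({\bf p})$ of $D$ vanishes, and $\nabla\mu\neq0$. Near the curve the lowest band is $\mu^2$. $\square$

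\vspace{0.1in}
{\it Lemma 4.} The two lowest energies at ${\bf p}=0$ are $\ell(h)^2$ and $\ell(-h)^2$, where
\begin{equation}
\ell(h)=\frac{h-s}{2}+\sqrt{\frac{(h+s)^2}{4}+1}.
\end{equation}
They differ when $h\neq0$. When $h=0$, the two lowest bands near the origin are
\begin{equation}
E_\pm=\kappa^2\pm\frac{2|{\bf p}|}{\sqrt{s^2+4}}+O(|{\bf p}|^2),\qquad \kappa=\ell(0). \label{cone}
\end{equation}

{\it Proof.} At $z=0$ the matrix $D$ splits into blocks
\begin{equation}
\begin{pmatrix}s_m&-1\\-1&-s_{m+1}\end{pmatrix} \label{blocks}
\end{equation}
acting on $|e_m\uparrow\rangle$ and $|e_{m+1}\downarrow\rangle$. The block $m=1$ has eigenvalues $s\pm1$. The blocks $m=0$ and $m=-1$ have upper eigenvalues $\ell(h)$ and $\ell(-h)$, and lower eigenvalues below $-s$. The function $\ell$ is strictly increasing, with $\ell(-1/s)=0$ and $\ell(1/s)<2/s\leq s-1$. This proves the first two statements.

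At $h=0$ the eigenvectors with eigenvalue $\kappa$ are
\[
\cos\alpha\,|e_0\uparrow\rangle-\sin\alpha\,|e_1\downarrow\rangle,\qquad
\cos\alpha\,|e_0\downarrow\rangle-\sin\alpha\,|e_{-1}\uparrow\rangle,\qquad \tan\alpha=\kappa.
\]
In this basis $D({\bf p})-D(0)$ projects to $(p_x\sigma_x+p_y\sigma_y)/(1+\kappa^2)$. The two eigenvalues of $D$ are thus $\kappa\pm|{\bf p}|/(1+\kappa^2)+O(|{\bf p}|^2)$. Squaring, and using $\kappa+1/\kappa=\sqrt{s^2+4}$, gives equation (\ref{cone}). $\square$

\vspace{0.1in}
To find the Berry phase we use the antiunitary map $\Theta(u_\uparrow,u_\downarrow)=(\bar u_\downarrow,\bar u_\uparrow)$, which obeys $\Theta^2=1$. Because $\bar{\bf L}=-{\bf L}$, it maps $D$ at field $h$ to $D$ at field $-h$, with ${\bf p}$ unchanged, in any geometry. At $h=0$ it is a symmetry. A smooth family of unit eigenvectors with $\Theta u=u$ has $\langle u|du\rangle=0$. The Berry phase of a loop is then $0$ or $\pi$, according to whether $u$ returns to $u$ or to $-u$.

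\vspace{0.1in}
{\it Lemma 5.} The Berry phase of the ring is $\pi$ at $h=0$. It takes every value in $(0,2\pi)$ as $h$ runs over $(-1/s,1/s)$.

{\it Proof.} Let $h=0$. At $r=1$ we have $f\geq s^4>0$, so $r<1$ on the ring. Write the ground state as $u=(\phi,\bar\phi)$, with $\phi=a_0e_0+a_+e_1+a_-e_{-1}$. The equation $Du=0$ gives $X\phi=S\bar\phi$, or
\[
a_-=za_0,\qquad za_+-a_0=s\bar a_-,\qquad za_--a_+=-s\bar a_+.
\]
The first and third relations give $a_+-s\bar a_+=z^2a_0$. Hence $(s-1)|a_+|\leq r^2|a_0|$, and $a_0$ cannot vanish. The first and second relations now give
\[
\left|\frac{a_0}{\bar a_0}+s\bar z\right|\leq\frac{r^3}{s-1}<1=\left|\frac{a_0}{\bar a_0}\right|.
\]
It follows that $a_0/\bar a_0$ has the same winding number around the ring as $-s\bar z$, namely $-1$. The phase of $a_0$ changes by $-\pi$, and $u$ returns to $-u$.

By Lemma 3 the Berry phase has a continuous branch $\gamma(h)$ with $\gamma(0)=\pi$. The map $\Theta$ gives $\gamma(-h)=2\pi-\gamma(h)$. As $h\to1/s$, we have $f(0)\to0$, and equation (\ref{mono}) shows that the ring shrinks to the origin. At $h=1/s$, zero is a simple eigenvalue of the blocks (\ref{blocks}) taken together. The Berry curvature is therefore bounded near the origin for $h$ near $1/s$, and $\gamma\to2\pi\nu$ for some integer $\nu$. At the other end of the interval $\gamma\to2\pi(1-\nu)$. For any integer $\nu$, the open interval between these two limits contains $(0,2\pi)$. $\square$

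\vspace{0.1in}
The construction extends to four beams with $z_j=i^j$. Take the $4\times4$ matrix $S$ with eigenvalues $(s_0,s_1,s_2,s_3)=(0,s,s,-s)$ on the four Fourier vectors. The blocks (\ref{blocks}) give $\det D(0)=1-s^4$, whereas $\det D\sim|z|^8$ at infinity. An exact ring therefore surrounds the origin for $s>1$. A rotation of ${\bf p}$ by $90^\circ$ is undone by a cyclic shift of $j$, which commutes with $S$, together with a phase on the $\downarrow$ states. These eight-state bands thus satisfy $E(-{\bf p})=E({\bf p})$.

\section*{Arbitrary beam geometry}

This section proves part (B). We set $h=0$ and label the beams counterclockwise.

\vspace{0.1in}
{\it Lemma 6.} At ${\bf p}_*=\sum_jn_j^2{\bf k}_j$,
\begin{equation}
f({\bf p}_*)=|x_1x_2x_3|^2-16s^2(n_1n_2n_3)^2\mathcal A^2. \label{heron}
\end{equation}
For sufficiently large $s$, the set of minima is one analytic curve with Berry phase $\pi$. It lies within $O(s^{-2})$ of the circle with centre ${\bf p}_*$ and radius $4|n_1n_2n_3|\mathcal A/s$, and it encloses exactly one Dirac point of the two lowest bands.

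{\it Proof.} Here ${\rm adj}\,S=-s^2{\bf nn}^T$ and $\det S=0$, so equation (\ref{minors}) reads
\[
f=|x_1x_2x_3|^2+2s^2\sum_kn_k^2|x_k|^2\,{\rm Re}(\bar x_ix_j)+s^4\Big|\sum_jn_j^2x_j\Big|^2,
\]
where $i,j$ are the two indices other than $k$. At ${\bf p}_*$ the numbers $b_j=n_j^2x_j$ sum to zero, and the last term vanishes. They are the sides of a triangle, and $2{\rm Re}(\bar b_ib_j)=|b_k|^2-|b_i|^2-|b_j|^2$. The triangle $({\bf p}_*,{\bf k}_1,{\bf k}_2)$ has area $n_3^2\mathcal A$, so the triangle with sides $b_j$ has area $\Delta=(n_1n_2n_3)^2\mathcal A$. By Heron's formula, the middle term is
\[
\frac{s^2}{(n_1n_2n_3)^2}\Big(\sum_k|b_k|^4-2\sum_{i<j}|b_i|^2|b_j|^2\Big)=-\frac{16s^2\Delta^2}{(n_1n_2n_3)^2}.
\]
This proves equation (\ref{heron}). With Lemma 2 it gives the threshold (\ref{threshold}).

For large $s$, Lemma 1 allows us to restrict ${\bf p}$ to a fixed disc containing the triangle in its interior. Put $t=1/s$ and write $tD=D_0+tV$, where $D_0={\rm diag}({\bf n}\cdot{\bf L},-{\bf n}\cdot{\bf L})$ and $V$ is the off-diagonal part of $D$. The matrix $D_0$ has eigenvalues $0$ and $\pm1$. Its kernel, with projector $P$, is spanned by $({\bf n},0)$ and $(0,{\bf n})$. For small $t$, the Schrieffer--Wolff rotation \cite{BDL} block-diagonalizes $D$ exactly, is analytic in $(t,{\bf p})$, and commutes with $\Theta$. Since $D_0$ is its own inverse on the complement of its kernel, the low-energy block is
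\[
D_{\rm eff}=PVP-t\,PVD_0VP+O(t^2).
\]
The first term is $({\bf p}-{\bf p}_*)\cdot\boldsymbol\sigma$, with $\boldsymbol\sigma=(\sigma_x,\sigma_y)$. Using $({\bf n}\cdot{\bf L}){\bf n}=0$ and $\bar{\bf L}=-{\bf L}$, the second is $ct$ times the identity, where
\[
c=(Z{\bf n})^\dagger({\bf n}\cdot{\bf L})(Z{\bf n})=2n_1n_2n_3\sum_j{\rm Im}(\bar z_jz_{j+1})=4n_1n_2n_3\mathcal A\neq0.
\]
The symmetry $\Theta$ forbids a $\sigma_z$ term at every order. Thus
\[
D_{\rm eff}=d_0+{\bf d}\cdot\boldsymbol\sigma,\qquad {\bf d}={\bf p}-{\bf p}_*+O(t^2),\qquad d_0=ct+O(t^2),
\]
and the error bounds also hold for first derivatives in ${\bf p}$. We can therefore use ${\bf d}$ as a coordinate on the disc. The two lowest bands are $(|d_0|\mp|{\bf d}|)^2$, and they touch only at ${\bf d}=0$, in a cone. Along each ray in the ${\bf d}$ plane, $|{\bf d}|-|d_0|$ increases through zero exactly once, with positive slope. This gives the ring. The vector ${\bf d}$ winds once around it, so the Berry phase is $\pi$. $\square$

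\section*{Schemes that cannot have an exact ring}

This section proves part (C). Take any Hamiltonian (\ref{H}) and shift $M$ so that the ground-state energy is zero. Let $\Sigma$ be the set of ground-state momenta, and put $z_a=k_{ax}+ik_{ay}$. We continue the determinant to complex momenta, as is done for the band edges of scalar periodic operators in reference \cite{FK}. With $z=p_x+ip_y$ and $w=p_x-ip_y$ treated as independent variables,
\begin{equation}
F(z,w)=\det\big[{\rm diag}\big((z-z_a)(w-\bar z_a)\big)+M\big].
\end{equation}
On the real plane $w=\bar z$, we have $F\geq0$, and the zero set of $F$ is $\Sigma$. The polynomial $F$ has degree $N$ in each variable, and the coefficient of $w^N$ is $\prod_a(z-z_a)$. We repeatedly use the fact that two coprime polynomials in two variables have finitely many common zeros.

\vspace{0.1in}
{\it Lemma 7.} Every circle contains only finitely many points of $\Sigma$. If the ${\bf k}_a$ are collinear, $\Sigma$ is finite.

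{\it Proof.} Suppose a circle of radius $R>0$ contains infinitely many points of $\Sigma$, and move its centre to the origin. Then the irreducible polynomial $zw-R^2$ divides $F$. Let $I$ be the set of states with $z_a=0$. Set $z=R^2/w$ and let $w\to\infty$. The kinetic term equals $R^2$ for $a\in I$, and $-z_aw+O(1)$ otherwise. Hence
\[
0=F=\prod_{a\notin I}(-z_aw)\,\big[\det(R^2+M_{II})+O(1/w)\big].
\]
The matrix $M_{II}$ is a principal block of $H(0)\geq0$, so $\det(R^2+M_{II})>0$. If $I$ is empty this determinant is 1. In both cases we have a contradiction.

If the ${\bf k}_a$ lie on the $x$ axis, then $H(p_x,p_y)=p_y^2+H(p_x,0)$ with $H(p_x,0)\geq0$. Every point of $\Sigma$ therefore has $p_y=0$, and its $p_x$ is a root of the nonzero polynomial $\det H(p_x,0)$. $\square$

\vspace{0.1in}
{\it Lemma 8.} If $\Sigma$ is infinite, there is a monic polynomial $\varphi(z)$ of degree $q\geq2$ such that $\varphi^2$ divides $\prod_a(z-z_a)$. Moreover, $N\geq6$.

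{\it Proof.} Some irreducible factor $G$ of $F$ has infinitely many real zeros. As polynomials in $p_x,p_y$, the factor $G$ and its complex conjugate share these zeros and are therefore proportional. We may take $G$ to be real. All but finitely many of its real zeros are regular points of $G$ that lie on no other factor. At such a point $G$ changes sign. Since $F\geq0$, the multiplicity of $G$ is even, and
\[
F=G^2G_1
\]
with $G_1$ real. Reality implies that $G$ has the same degree $q\geq1$ in $z$ and in $w$. Let $\varphi(z)$ be the coefficient of $w^q$ in $G$. Comparing the coefficients of $w^N$ shows that $\varphi^2$ divides $\prod_a(z-z_a)$. The quotient is the leading coefficient of $G_1$, which has degree at most $N-2q$, so $\varphi$ has degree exactly $q$. Its top coefficient is real, and we scale it to 1.

If $q=1$, then $G=|z-z_0|^2+{\rm const}$ on the real plane. Its infinite zero set would be a circle, contrary to Lemma 7. Thus $q\geq2$ and $N\geq4$.

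Suppose now that $N\leq5$, so that $q=2$. Four of the momenta lie at the roots of $\varphi$ and are collinear. By Lemma 7 there must be a fifth momentum, and the five cannot be collinear. Choose coordinates in which $z_1,\ldots,z_4$ are real and ${\rm Im}\,z_5\neq0$. The real polynomial $G_1$ has degree one in each variable, and its coefficient of $w$ is $z-z_5$. Therefore
\[
G_1=(z-z_5)(w-\bar z_5)+c_0
\]
for a real constant $c_0$. Separate the fifth state by writing
\[
H=\begin{pmatrix}H_4&v\\v^\dagger&(z-z_5)(w-\bar z_5)+M_{55}\end{pmatrix},
\]
where $v$ is a constant vector. Follow the curve $z=z_5-c_0/(w-\bar z_5)$, on which $G_1$ and $F$ vanish, to $w\to\infty$. There $H_4=w\,{\rm diag}(z_5-z_a)+O(1)$ is invertible, and $F=0$ becomes
\[
M_{55}-c_0=v^\dagger H_4^{-1}v=\frac1w\sum_{a=1}^4\frac{|v_a|^2}{z_5-z_a}+O(w^{-2}).
\]
The left side is constant, so the sum must vanish. Its imaginary part is
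\[
-{\rm Im}\,z_5\sum_{a=1}^4\frac{|v_a|^2}{|z_5-z_a|^2},
\]
which forces $v=0$. The Hamiltonian then splits into a collinear four-state scheme and a free parabola. Both are non-negative and have finitely many zeros, by Lemma 7. This contradicts the assumption that $\Sigma$ is infinite. $\square$

\vspace{0.1in}
If the ${\bf k}_a$ are pairwise distinct, $\prod_a(z-z_a)$ has no repeated root, and Lemma 8 shows that $\Sigma$ is finite. Together with Lemma 7 and the bound $N\geq6$, this proves part (C).

\begin{thebibliography}{99}
\bibitem{Huang} L. Huang et al., Nat. Phys. {\bf 12}, 540 (2016); arXiv:1506.02861.
\bibitem{Stanescu} T. D. Stanescu, B. Anderson and V. Galitski, Phys. Rev. A {\bf 78}, 023616 (2008).
\bibitem{SKG} T. A. Sedrakyan, A. Kamenev and L. I. Glazman, Phys. Rev. A {\bf 86}, 063639 (2012).
\bibitem{Meng} Z. Meng et al., Phys. Rev. Lett. {\bf 117}, 235304 (2016).
\bibitem{Valdes} A. Vald\'es-Curiel et al., Nat. Commun. {\bf 12}, 593 (2021).
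\bibitem{Wu} Z. Wu et al., Science {\bf 354}, 83 (2016).
\bibitem{Wang} Z.-Y. Wang et al., Science {\bf 372}, 271 (2021).
\bibitem{CJS} D. L. Campbell, G. Juzeli\=unas and I. B. Spielman, Phys. Rev. A {\bf 84}, 025602 (2011).
\bibitem{CS} D. L. Campbell and I. B. Spielman, New J. Phys. {\bf 18}, 033035 (2016).
\bibitem{Su} S.-W. Su et al., arXiv:1603.09043.
\bibitem{Anderson} B. M. Anderson, I. B. Spielman and G. Juzeli\=unas, Phys. Rev. Lett. {\bf 111}, 125301 (2013).
\bibitem{Xu} Z.-F. Xu, L. You and M. Ueda, Phys. Rev. A {\bf 87}, 063634 (2013).
\bibitem{SGK} T. A. Sedrakyan, L. I. Glazman and A. Kamenev, Phys. Rev. B {\bf 89}, 201112(R) (2014).
\bibitem{Witten} E. Witten, Nucl. Phys. B {\bf 188}, 513 (1981).
\bibitem{Sommer} Sommer and Cooper, arXiv:2509.01481.
\bibitem{Burba} D. Burba, D. Borodinas and G. Juzeli\=unas, arXiv:2606.00207.
\bibitem{Loring} T. A. Loring, Ann. Phys. {\bf 356}, 383 (2015).
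\bibitem{Cerjan} A. Cerjan, T. A. Loring and F. Vides, arXiv:2204.10450.
\bibitem{BDL} S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. {\bf 326}, 2793 (2011).
\bibitem{FK} N. Filonov and I. Kachkovskiy, Acta Math. {\bf 221}, 59 (2018).
\end{thebibliography}

\end{document}
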